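\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\mathbf{Ric}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Singularity theorems from spatial averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Senovilla conjectured in 1998 that the spatial averages of the matter variables vanish in every expanding, singularity-free, globally hyperbolic universe obeying the strong energy condition. The known result in this direction assumes that the expansion does not oscillate at infinity, and it was left open whether this hypothesis can be removed.

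We remove it for Cauchy hypersurfaces with principal curvatures bounded above and with either subexponential volume growth or a lower Ricci bound and uniformly continuous expansion. Averages are taken over F\o lner sets in the first case and over arbitrary large balls in the second. We also show by a counterexample that it cannot be removed if averages are taken over concentric balls only. The main tool is a comparison inequality for the restriction of the time separation to the Cauchy hypersurface.

As applications we prove a version of Hawking's singularity theorem in which the expansion may change sign, and we show that on uniformly Euclidean hypersurfaces no hypothesis on the spatial scalar curvature is needed.
\end{abstract}

\maketitle

\section{Introduction}

By Hawking's theorem \cite{HE}, a globally hyperbolic spacetime obeying the strong energy condition has no complete past directed timelike geodesic if the expansion $\theta$ of a Cauchy hypersurface $\Sigma$ is bounded below by a positive constant. For non-compact $\Sigma$ it is not enough that $\theta>0$, as Senovilla's geodesically complete radiation universe shows \cite{Sen90}. In that example the matter thins out at spatial infinity. Responding to work of Raychaudhuri on spacetime averages \cite{Ray}, Senovilla conjectured that this is unavoidable: in a singularity-free, non-rotating, everywhere expanding, globally hyperbolic model obeying the strong energy condition, the spatial averages of the matter variables should vanish \cite{Sen98}.

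The best result so far is the theorem of \cite{Sen07}, in the corrected form given in \cite{Jer,Sen08}. It confirms the conjecture if the dominant energy condition holds, the cosmological constant is non-negative, the scalar curvature $R$ of $\Sigma$ is non-positive on average, and $\theta$ is \emph{asymptotically non-oscillatory}. The last hypothesis makes it possible to fall back on Hawking's pointwise theorem. The problem of relaxing or removing it is raised in \cite[Sec.~4]{Sen08}, and the survey \cite{Sen22} notes that expansions which change sign on a non-compact $\Sigma$ have not been treated.

We will address both problems. The answer to the first depends on what is meant by a spatial average, because the limit of the means $\av{f}_U:=|U|^{-1}\int_U f$ along an exhaustion generally depends on the exhaustion. We consider complete hypersurfaces $(\Sigma,h)$ in one of two classes, each with its own notion of \emph{averaging sequence}.
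\begin{enumerate}
\item[(a)] $\Sigma$ has subexponential volume growth, i.e., $\int_\Sigma e^{-\delta d(x_0,\cdot)}<\infty$ for all $\delta>0$. An averaging sequence is a \emph{F\o lner sequence}: a sequence of smooth compact domains $U_j$ with $|\partial U_j|/|U_j|\to0$.
\item[(b)] The Ricci curvature of $h$ is bounded below and $\theta$ is uniformly continuous. An averaging sequence is a sequence of metric balls $U_j$, with arbitrary centers, whose radii tend to infinity.
\end{enumerate}
We say that $f$ has \emph{spatial average} $\av f$ if $\av{f}_{U_j}\to\av f$ along every averaging sequence. We write $\av f\le0$ if $\limsup\av f_{U_j}\le0$ along every averaging sequence. For instance, every continuous periodic or almost periodic function on Euclidean space has a spatial average.

Our method is comparison geometry for the time separation (see e.g.\ \cite{Esc,TG}). Restricted to $\Sigma$, the d'Alembert comparison theorem becomes an inequality for Jang's operator \cite{Jan}. This link between Jang's equation and functions with unit timelike gradient also underlies Akdemir's recent proof of Bartnik's splitting conjecture (\cite{Akd}, see the account in \cite{MOT}). The idea of integrating Jang's equation and comparing volume with boundary area goes back to Eardley \cite{Ear}. Integral bounds on the mean curvature were used in \cite{GS} to estimate volumes, but not to obtain incompleteness.

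The paper is organized in the following way. In section \ref{sec:comp} we derive the comparison inequality, first for support functions and then, by mollification, in weak form across the cut locus. In section \ref{sec:exp} we use it to prove our main result, in which $k$ denotes the second fundamental form of $\Sigma$.

\begin{theorem}[Vanishing of averages]\label{thm:main}
Let $(M,g)$ be globally hyperbolic and obey the strong energy condition. Let $\Sigma$ be a complete spacelike Cauchy hypersurface of class (a) or (b), with $\theta\ge0$ and $k\le Ah$ for some constant $A>0$. Suppose that at least one past directed timelike geodesic is complete.
\begin{enumerate}
\item There is an averaging sequence $(U_j)$ with $\av\theta_{U_j}\to0$.
\item If moreover the dominant energy condition holds, $\Lambda\ge0$ and $\av R\le0$, then $\Lambda=0$, and the means over $U_j$ of $\theta^2$, $|k|^2$, $R$ and all components of $T$ and $\Ric$ in orthonormal frames adapted to $\Sigma$ tend to zero.
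\end{enumerate}
\end{theorem}

Thus, under the hypotheses of (2), if any of these quantities has a non-zero spatial average, then \emph{every} past directed timelike geodesic is incomplete. This is the conclusion of \cite[Thm.~1]{Sen08}, obtained with no restriction on the oscillation of $\theta$. In exchange we assume the upper bound on $k$ and (a) or (b). We also use the strong energy condition in all timelike directions, as the conjecture does, while \cite{Sen08} needs it only along the normal geodesics. In section \ref{sub:example} we show that averaging along one fixed exhaustion does not suffice.

\begin{theorem}[Concentric balls do not suffice]\label{thm:example}
There is a geodesically complete, globally hyperbolic four-dimensional spacetime with $\Lambda=0$, obeying the strong and dominant energy conditions, with a complete non-compact Cauchy hypersurface $\Sigma$ such that
\begin{enumerate}
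\item $\Sigma$ belongs to both classes (a) and (b), $k$ is bounded, $\theta>0$, and the matter has no momentum on $\Sigma$;
\item for every $x_0\in\Sigma$, the means over $B(x_0,r)$ of $\theta$, of the energy density and of $-R$ converge to positive limits as $r\to\infty$.
\end{enumerate}
\end{theorem}

Section \ref{sec:app} contains two applications. The first is an integral version of Hawking's theorem for expansions of arbitrary sign (Thm.\ \ref{thm:age} and Cor.\ \ref{cor:hawking}). The second shows that the hypothesis on $R$, which is not part of the original conjecture, can be dropped if $\Sigma$ is uniformly Euclidean (Thm.\ \ref{thm:euclid}).

\subsection*{Notation}

Spacetimes are smooth and connected, of dimension $n+1\ge3$ and signature $(-,+,\dots,+)$. The strong energy condition means that $\Ric(X,X)\ge0$ for all timelike $X$. We write Einstein's equation as $G+\Lambda g=T$.

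The hypersurface $\Sigma$ is smooth, with future unit normal $\nu$, induced metric $h$, distance $d$ and connection $D$. We set $k(X,Y)=g(\nabla_X\nu,Y)$ and $\theta=\operatorname{tr}k$, and we denote the largest eigenvalue of $k$ by $\lambda$. With $\mu:=G(\nu,\nu)=T(\nu,\nu)+\Lambda$, the Gauss equation reads
\begin{equation}\label{eq:constraint}
2\mu+|k|^2=\theta^2+R.
\end{equation}
Volume and boundary area are written $|U|$ and $|\partial U|$, and $t_+=\max(t,0)$. Unless stated otherwise, integrals are over $\Sigma$ with respect to the volume of $h$.

\section{A comparison inequality on the Cauchy hypersurface}\label{sec:comp}

In this section $(M,g)$ is globally hyperbolic and obeys the strong energy condition, and $\Sigma$ is any spacelike Cauchy hypersurface.

\subsection{Basic definitions and results}

Let $\ell(q,p)$ be the time separation from $q$ to $p$, set to zero if $p\notin J^+(q)$. It is finite and continuous, it satisfies the reverse triangle inequality, and chronologically related points are joined by a maximizing geodesic. The sets $J^+(q)\cap\Sigma$ are compact. We need two further standard facts.
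\begin{enumerate}
\item[(F1)] The function $\ell(q,\cdot)$ is locally semiconvex on $I^+(q)$. That is, in local coordinates it becomes convex after adding $C|x|^2$ for some $C$ (see \cite[Sec.~3]{McC}).
\item[(F2)] Let $c:[0,L]\to M$ be a future directed, maximizing, unit speed timelike geodesic and $0<\varepsilon<L$. Then $\ell(c(\varepsilon),\cdot)$ is smooth near $c(L)$, and $u=-\nabla\ell(c(\varepsilon),\cdot)$ is a future directed unit timelike field with $\nabla_uu=0$. At $c(L)$ it satisfies $\dv_g u\le n/(L-\varepsilon)$ (see \cite{Esc} or \cite[Ch.~9 and 14]{BEE}).
\end{enumerate}

\begin{defn}[Distance profiles and age]
A \emph{distance profile} is a function on $\Sigma$ of the form $b=\max_{1\le i\le m}\ell(q_i,\cdot)|_\Sigma$ with $q_1,\dots,q_m\in I^-(\Sigma)$. The \emph{age} of $p\in\Sigma$ is $\tau(p):=\sup_{q\in M}\ell(q,p)\in(0,\infty]$.
\end{defn}

A distance profile is continuous and has compact support. By (F1) it is locally semiconvex, and hence locally Lipschitz, on $\{b>0\}$. For a function $f$ on $\Sigma$ we set
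\[
w_f:=-\frac{Df}{\sqrt{1+|Df|^2}},\qquad \Q(f):=-\dv_h w_f .
\]
Then $|w_f|<1$. In coordinates $\Q(f)=a^{ij}(x,\partial f)\,\partial_i\partial_jf+a(x,\partial f)$, with smooth coefficients and $(a^{ij})$ positive definite.

\subsection{The inequality for support functions}

\begin{lem}\label{lem:support}
Let $b$ be a distance profile, $p\in\Sigma$ and $0<\varepsilon<b(p)$. Then there is a smooth function $\beta$ near $p$ in $\Sigma$ with $\beta\le b$ and $\beta(p)=b(p)$ such that at $p$
\begin{equation}\label{eq:pointwise}
\Q(\beta)\ge\theta-k(w_\beta,w_\beta)-\frac{n\sqrt{1-|w_\beta|^2}}{b-\varepsilon}.
\end{equation}
\end{lem}

\begin{proof}
Choose $i$ with $b(p)=\ell(q_i,p)$, and let $c$ be a maximizing unit speed geodesic from $q_i$ to $p$. Put $\beta:=\varepsilon+\ell(c(\varepsilon),\cdot)|_\Sigma$. By the reverse triangle inequality $\beta\le b$ near $p$, with equality at $p$.

Let $u$ be as in (F2). Its part tangential to $\Sigma$ is $-D\beta$, so along $\Sigma$
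\[
u=\gamma(\nu+w),\qquad w=w_\beta,\qquad \gamma=-g(u,\nu)=(1-|w|^2)^{-1/2}.
\]
For an orthonormal frame $(e_i)$ of $\Sigma$ this gives
\[
\sum_i g(\nabla_{e_i}u,e_i)=w(\gamma)+\gamma\,(\theta+\dv_hw).
\]
From $\nabla_uu=0$ we get $\nabla_wu=-\nabla_\nu u$, and hence
\[
w(\gamma)=-g(\nabla_wu,\nu)-g(u,\nabla_w\nu)=g(\nabla_\nu u,\nu)-\gamma\,k(w,w).
\]
Therefore
\[
\dv_gu=\sum_ig(\nabla_{e_i}u,e_i)-g(\nabla_\nu u,\nu)=\gamma\big(\theta-k(w,w)-\Q(\beta)\big),
\]
and \eqref{eq:pointwise} follows from the bound in (F2).
\end{proof}

\subsection{The inequality in weak form}

Semiconvexity ensures that the cut locus contributes with the favorable sign. A similar weak comparison for the $p$-d'Alembertian on $M$ is proved in \cite{BGMOS}.

\begin{prop}[Weak comparison]\label{prop:weak}
Let $b$ be a distance profile and $w=w_b$. For every Lipschitz function $\psi\ge0$ with compact support in $\{b>0\}$ we have
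\begin{equation}\label{eq:weak}
\int\psi\Big(\theta-k(w,w)-\frac{n\sqrt{1-|w|^2}}{b}\Big)\le\int h(D\psi,w).
\end{equation}
\end{prop}

\begin{proof}
By a partition of unity we may assume that $\psi$ is supported in a chart in which $b+C|x|^2$ is convex. By Alexandrov's theorem $b$ has a second order Taylor expansion almost everywhere, and its Hessian is the density of the absolutely continuous part of the distributional Hessian \cite[Ch.~6]{EG}. We define $\Q(b)$ almost everywhere using this expansion.

At such a point the function $\beta$ of Lem.\ \ref{lem:support} satisfies $\partial\beta=\partial b$ and $\partial^2\beta\le\partial^2b$, so $\Q(b)\ge\Q(\beta)$. Letting $\varepsilon\to0$ we find that $\Q(b)$ is almost everywhere at least the bracket in \eqref{eq:weak}.

Now let $b_\sigma$ be the convolutions of $b$ with a standard mollifier. On $\operatorname{supp}\psi$ their gradients are uniformly bounded and $\partial^2b_\sigma\ge-2C$, so $\Q(b_\sigma)$ is uniformly bounded below. Moreover $\partial b_\sigma\to\partial b$ and $\partial^2b_\sigma\to\partial^2b$ almost everywhere. Fatou's lemma, integration by parts and dominated convergence give
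\[
\int\psi\,\Q(b)\le\liminf_{\sigma\to0}\int\psi\,\Q(b_\sigma)=\lim_{\sigma\to0}\int h(D\psi,w_{b_\sigma})=\int h(D\psi,w).\qedhere
\]
\end{proof}

\section{Expanding universes}\label{sec:exp}

In sections \ref{sub:growth} and \ref{sub:ricci} we assume the hypotheses of Thm.\ \ref{thm:main}. In particular $0\le\theta\le nA$.

The complete geodesic eventually enters $I^-(\Sigma)$. Let $q_0\in I^-(\Sigma)$ be a point on it, and let $q_j$ be the point at proper time $j$ to the past of $q_0$. The distance profiles $b_j:=\ell(q_j,\cdot)|_\Sigma$ satisfy
\begin{equation}\label{eq:large}
b_j\ge j\quad\text{on the non-empty open set }O:=I^+(q_0)\cap\Sigma.
\end{equation}
This is all that we use of completeness.

\subsection{Subexponential volume growth}\label{sub:growth}

We test \eqref{eq:weak} with an exponential of $b_j$. This absorbs the term $k(w,w)$ and forces the test function to vary slowly. A second weight, as in Brooks' estimate for the bottom of the spectrum \cite{Bro}, compensates for the lack of control on the size of the support of $b_j$.

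\begin{prop}\label{prop:folner}
If $\Sigma$ is of class (a), then for every $\varepsilon\in(0,1)$ there is a non-empty smooth compact domain $U\subset\Sigma$ with
\[
\int_U\theta+|\partial U|\le(12+4A)\,\varepsilon\,|U|.
\]
\end{prop}

\begin{proof}
Let $\eta:=e^{-\varepsilon^2d(x_0,\cdot)}$, so that $\int\eta<\infty$ and $|D\eta|\le\varepsilon^2\eta$. For $j$ to be chosen, put
\[
b:=b_j,\qquad W:=\sqrt{1+|Db|^2},\qquad\Phi(t):=(e^{2At}-e^{Aj})_+,\qquad\psi:=\eta\,\Phi(b).
\]
Then $\psi$ is Lipschitz with compact support in $\{b\ge j/2\}$, and
\begin{equation}\label{eq:Phi}
2A\Phi\le\Phi'\le2A\Phi+2Ae^{Aj}.
\end{equation}
By \eqref{eq:large} we have $\int\psi\ge(e^{2Aj}-e^{Aj})\int_O\eta$. So we may fix $j$ so large that
\begin{equation}\label{eq:choice}
\frac{2n}{j}\le\varepsilon^2\qquad\text{and}\qquad e^{Aj}\int\eta\le\int\psi .
\end{equation}

With $w=-Db/W$ we have, almost everywhere,
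\[
h(D\psi,w)\le\varepsilon^2\psi-\eta\,\Phi'(b)\frac{|Db|^2}{W},\qquad
\psi\,k(w,w)\le A\psi\frac{|Db|^2}{W^2}\le\frac12\,\eta\,\Phi'(b)\frac{|Db|^2}{W}.
\]
Hence Prop.\ \ref{prop:weak} gives
\begin{equation}\label{eq:energy}
\int\theta\psi+\frac12\int\eta\,\Phi'(b)\frac{|Db|^2}{W}\le2\varepsilon^2\int\psi.
\end{equation}
Since $\theta\ge0$, each term on the left is bounded by the right hand side.

Where $|Db|\ge\varepsilon$ we have $|Db|/W\ge\varepsilon/2$, so everywhere $|Db|\le\varepsilon+\frac2\varepsilon|Db|^2/W$. Also $\int\eta\,\Phi'(b)\le4A\int\psi$ by \eqref{eq:Phi} and \eqref{eq:choice}. Together with \eqref{eq:energy} this yields
\[
\int|D\psi|\le\varepsilon^2\int\psi+\int\eta\,\Phi'(b)|Db|\le(\varepsilon^2+4A\varepsilon+8\varepsilon)\int\psi .
\]
Thus $\int(\theta\psi+|D\psi|)\le(11+4A)\varepsilon\int\psi$. Approximating in $W^{1,1}$, we obtain a smooth, compactly supported $\tilde\psi\ge0$ with $\int(\theta\tilde\psi+|D\tilde\psi|)<(12+4A)\varepsilon\int\tilde\psi$. By the coarea formula and Sard's theorem, $U=\{\tilde\psi\ge t\}$ has the required property for some regular value $t>0$.
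\end{proof}

\subsection{Ricci curvature bounded below}\label{sub:ricci}

If the volume grows exponentially there may be no F\o lner sets. We then use a quantitative form of the barrier argument of Hopf and Calabi \cite{Cal}.

\begin{prop}\label{prop:balls}
Let $\Sigma$ be of class (b), and let $x_j$ be a maximum point of $b_j$. Then $\sup_{B(x_j,r)}\theta\to0$ as $j\to\infty$, for every $r>0$.
\end{prop}

\begin{proof}
Otherwise there are $\theta_0>0$ and, for infinitely many $j$, points $y=y_j\in B(x_j,r)$ with $\theta(y)\ge2\theta_0$. By uniform continuity $\theta\ge\theta_0$ on $B(y,\rho)$, where $\rho\in(0,r)$ does not depend on $j$. By Laplace comparison there is $m>0$, depending only on $n$, $\rho$ and the Ricci bound, such that the distance from any point has Laplacian at most $m$ wherever it is smooth and at least $\rho/4$.

Put $\alpha:=m+1$. Fix a smooth nondecreasing $\zeta:[0,\infty)\to[-1,0)$ that is constant on $[0,\rho/2]$ and equals $-e^{-\alpha s}$ for $s\ge\rho$. Then
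\begin{equation}\label{eq:barrier}
\zeta''(s)+m\zeta'(s)=-\alpha e^{-\alpha s}\qquad\text{for }s\ge\rho.
\end{equation}

Let $t:=j^{-1/2}$, with $j$ large. The function $b_j-t\,\zeta(d(y,\cdot))$ is at least $j$ at $x_j$ and at most $t$ outside the support of $b_j$. So it attains its maximum at some point $z$, and $b_j(z)\ge j/2$. Set $s:=d(y,z)$. Since $b_j(z)\le b_j(x_j)$, we have $\zeta(s)\le\zeta(d(y,x_j))\le\zeta(r)$, and hence $s\le r$.

If $s\ge\rho/2$, let $y'$ be the point at distance $\rho/4$ from $y$ on a minimizing geodesic from $y$ to $z$. Put $v:=t\,\zeta(\rho/4+d(y',\cdot))$. If $s<\rho/2$, put $v:=t\,\zeta(0)$. In both cases $v$ is smooth near $z$ and $v\ge t\,\zeta(d(y,\cdot))$ there, with equality at $z$. At $z$ we have $|Dv|=t\zeta'(s)$ and
\[
\Q(v)\le\frac{t\,\zeta''(s)}{(1+t^2\zeta'(s)^2)^{3/2}}+\frac{t\,m\,\zeta'(s)}{(1+t^2\zeta'(s)^2)^{1/2}}\le t\,(\zeta''+m\zeta')(s)+Ct^3 .
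\]
Here and below $C$ does not depend on $j$.

Let $\beta$ be the function of Lem.\ \ref{lem:support} for $b_j$ at $z$, with $\varepsilon=1$. Then $\beta-v$ has a local maximum at $z$, so $D\beta=Dv$ and $\Q(\beta)\le\Q(v)$ there. From \eqref{eq:pointwise}, $k\le Ah$ and $1/j=t^2$ we conclude that
\[
\theta(z)\le t\,(\zeta''+m\zeta')(s)+Ct^2 .
\]
If $s<\rho$, this gives $\theta_0\le Ct$. If $\rho\le s\le r$, then \eqref{eq:barrier} gives $0\le-t\alpha e^{-\alpha r}+Ct^2$. Both are false for large $j$.
\end{proof}

\subsection{Vanishing of the averages}

\begin{proof}[Proof of Thm.\ \ref{thm:main}]
In case (a), statement (1) follows from Prop.\ \ref{prop:folner} with $\varepsilon\to0$. In case (b) it follows from Prop.\ \ref{prop:balls} by a diagonal argument.

Since $\theta^2\le nA\theta$, the means of $\theta^2$ also tend to zero. Under the hypotheses of (2) we have $\mu\ge\Lambda\ge0$, and \eqref{eq:constraint} gives
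\[
\limsup_{j\to\infty}\av{2\mu+|k|^2}_{U_j}=\limsup_{j\to\infty}\av R_{U_j}\le0 .
\]
So the means of $\mu$, $|k|^2$ and $R$ tend to zero, and $\Lambda=0$. In an orthonormal frame with timelike vector $\nu$, the dominant energy condition bounds every component of $T$ in absolute value by $T(\nu,\nu)=\mu$. By Einstein's equation the components of $\Ric$ are then bounded by a constant multiple of $\mu$.
\end{proof}

\begin{rem}\label{rem:sign}
The hypothesis $\theta\ge0$ cannot be dropped. For a spacelike graph $x^0=\delta f(x)$ in Minkowski space, with $f$ compactly supported, integration by parts gives
\[
\int\theta=-\frac{\delta^3}{2}\int_{\R^n}\Delta f\,|\partial f|^2\,dx+O(\delta^5).
\]
For radial $f$ the integral on the right is a positive multiple of $\int_0^\infty f'(r)^3r^{n-2}dr$. Repeating a small radially decreasing bump periodically, we obtain a Cauchy hypersurface of Minkowski space with $\av\theta>0$.
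\end{rem}

\subsection{Averages over concentric balls}\label{sub:example}

By Thm.\ \ref{thm:main} a counterexample must contain large regions that barely expand. We place them alternately in the two ends of a cylinder.

\begin{proof}[Proof of Thm.\ \ref{thm:example}]
\emph{The spacetime.} Let $(F,g_F)$ be a smooth closed convex surface in $\R^3$ with a planar face containing $m$ disjoint closed unit discs. The number $m$ is chosen below. Let $K\ge0$ be the Gauss curvature of $F$, and put
\[
M=\R^2\times F,\qquad g=-2\,du\,dv+g_F,
\]
with $\partial_u$ and $\partial_v$ future directed. This spacetime is globally hyperbolic and geodesically complete. We have $\Ric=Kg_F$ and $G=2K\,du\,dv$, so both energy conditions hold.

\emph{The hypersurface.} Let $r_0=0$ and $r_{j+1}=r_j+e^{r_j+3}$. The intervals $I_j:=(-1)^j[r_j,r_{j+1}]$ and $I_j':=-I_j$ tile $\R$, and the two types alternate. Let $Z$ be the set of points within distance $1$ of some $\pm r_j$. Choose smooth functions $\kappa:\R\to(0,1]$ and $a:\R\to[0,1]$, with bounded derivatives of every order, such that
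\[
\kappa=1\text{ on }I_j,\qquad\kappa=1/r_{j+1}\text{ on }I_j'\setminus Z,\qquad a=1\text{ on }I_j\setminus Z,\qquad a=0\text{ on }I_j'.
\]
Let $\phi(s):=\int_0^s\kappa$. On $I_j'$ we have $|\phi|\le r_j+3$, so $\int_{I_j'}e^{-|\phi|}\ge1$. Hence the integrals of $e^{\phi}$ and of $e^{-\phi}$ diverge at both ends of $\R$.

Fix a smooth radial function $\chi\ge0$, $\chi\not\equiv0$, that is nonincreasing in the radius and supported in the open unit disc. For small $\delta>0$, let $\psi_0:F\to\R$ equal $\delta\chi$ on each of the $m$ discs and zero elsewhere. Put $\psi(s,y):=a(s)\psi_0(y)$. We define $\Sigma$ as the image of $\R\times F$ under $(s,y)\mapsto(u,v,y)$, where
\[
u=-\int_0^se^{-\phi},\qquad v=\frac12\int_0^se^{\phi}+e^{\phi(s)}\psi(s,y).
\]
Writing $\nabla^F$ for the connection of $F$, the induced metric is
\begin{equation}\label{eq:metric}
h=N^2ds^2+|dy+\nabla^F\psi\,ds|_{g_F}^2,\qquad N^2=1+2\kappa\psi+2\partial_s\psi-|\nabla^F\psi|^2 .
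\end{equation}
It differs from $ds^2+g_F$ by $O(\delta)$ in $C^1$, uniformly in $m$, and all its derivatives are bounded. So for small $\delta$ it is Riemannian and complete, with bounded curvature and linear volume growth. Since $\chi\ge0$ we have $|\partial\chi|^2\le2\chi\sup|\partial^2\chi|$. Thus, for small $\delta$, we also have $N\ge1$ for $s\notin Z$.

\emph{$\Sigma$ is a Cauchy hypersurface.} The map $s\mapsto u$ is a decreasing diffeomorphism of $\R$, so $\Sigma$ is a graph $v=V(u,y)$ over $\R\times F$. We have $\partial_sv=\frac12e^\phi(N^2+|\nabla^F\psi|^2)>0$, and $\psi=0$ at $s=\pm r_j$. Hence $V\to\mp\infty$ as $u\to\pm\infty$, uniformly in $y$.

The function $f:=v-V(u,y)$ satisfies $\partial_vf=1$ and $g(\nabla f,\nabla f)=-e^{2\phi}N^2<0$. So it increases strictly along future directed causal curves. Along a future inextendible causal curve, $u$ and $v$ are nondecreasing and at least one of them tends to $+\infty$. In either case $f\to+\infty$. In the same way $f\to-\infty$ to the past. Therefore every inextendible causal curve meets $\Sigma=\{f=0\}$ exactly once.

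\emph{The expansion.} The gradient of $u$ in $M$ is null and parallel. Hence on $\Sigma$ we have $D^2u=\nu(u)\,k$ and $\nu(u)=|Du|=e^{-\phi}/N$. This gives
\[
k=N(\kappa\,ds^2-D^2s),\qquad\theta=\kappa/N-N\Delta_hs.
\]
So $k$ and its derivatives are bounded. We have $\theta=\kappa>0$ for $s\in I_j'$ and $\theta=1+O(\delta)$ for $s\in I_j$. Where $K\ne0$ the function $\psi$ vanishes and $\nu$ is tangent to $\R^2$. It follows that $\mu=K$ and $G(\nu,\cdot)|_{T\Sigma}=0$ on all of $\Sigma$. This proves (1).

\emph{The averages.} The surfaces $\{s=\text{const}\}$ are isometric to $F$. Let $e$ be their unit normal in $\Sigma$, let $B=-N^{-1}(\nabla^F)^2\psi$ be their second fundamental form, and let $H=\operatorname{tr}B$. The Gauss equation and the variation formula for $H$ give
\[
R=2K+H^2-|B|^2-2\dv_h(He)-2N^{-1}\Delta_FN .
\]
For $s\in I_j\setminus Z$ the metric \eqref{eq:metric} does not depend on $s$, so the last two terms integrate to zero over slabs. The volume element is $N\,ds\,dy$, and $N=1$ where $K\neq0$. By Gauss--Bonnet the integral of $R$ per unit of $s$ is therefore $8\pi+2mJ$, where
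\[
J=\int_{\R^2}\frac{\delta^2\det\partial^2\chi}{\sqrt{1+2\delta\chi-\delta^2|\partial\chi|^2}}
=-\delta^3\int_{\R^2}\chi\det\partial^2\chi+O(\delta^4)
=\pi\delta^3\int_0^1\chi'(r)^3\,dr+O(\delta^4).
\]
Here we used $\int\det\partial^2\chi=0$ and $\det\partial^2\chi=\chi'\chi''/r$. We now fix $\delta$ so small that $J<0$, and then take $m>8\pi/|J|$. For $s\in I_j'$ the integral of $R$ per unit of $s$ is $8\pi$.

Each of the two types of intervals covers exactly half of $[-r,r]$, and $Z\cap[-r,r]$ has measure $o(r)$. So on the slab $S_r=\{|s|\le r\}$,
\[
|S_r|=c_1r+o(r),\quad\int_{S_r}\theta=c_2r+o(r),\quad\int_{S_r}\mu=8\pi r,\quad\int_{S_r}R=(16\pi+2mJ)\,r+o(r),
\]
with $c_1,c_2>0$.

Finally, $|Ds|=1/N$ is bounded, and is at most $1$ for $s\notin Z$. The $s$-lines through points outside the discs have unit speed. Hence $d(x_0,(s,y))=|s|+o(|s|)$, and $B(x_0,r)$ differs from $S_r$ by a set of volume $o(r)$. All integrands are bounded, so (2) follows.
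\end{proof}

\begin{rem}\label{rem:cylinder}
Taking $F$ round, $a=0$ and $\kappa=(1+s^2)^{-1}$ gives a Cauchy hypersurface with $\theta>0$ and constant $\mu>0$. So some hypothesis such as $\av R\le0$ is needed in Thm.\ \ref{thm:main}(2), whatever notion of average is used.
\end{rem}

\section{Applications}\label{sec:app}

\subsection{Hawking's theorem for expansions of arbitrary sign}

By Rem.\ \ref{rem:sign}, a positive average of $\theta$ does not force a singularity if $\theta$ changes sign. The appropriate quantity is then $\theta-\lambda_+$. For $\lambda\in\R$ and $s\ge0$ put
\[
\Psi(\lambda,s):=\max_{0\le c\le1}\big(\lambda(1-c^2)+sc\big)=\begin{cases}s,&2\lambda\le s,\\ \lambda+\dfrac{s^2}{4\lambda},&2\lambda>s.\end{cases}
\]
Note that $\Psi(\lambda,s)\le\lambda_++s$.

\begin{theorem}[Expansion and age]\label{thm:age}
Let $(M,g)$ be globally hyperbolic and obey the strong energy condition, and let $\Sigma$ be any spacelike Cauchy hypersurface. Then for every smooth compact domain $U\subset\Sigma$,
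\begin{equation}\label{eq:age}
\int_U\theta\le|\partial U|+\int_U\Psi(\lambda,n/\tau).
\end{equation}
If $\Sigma$ is compact, the case $U=\Sigma$ is included.
\end{theorem}

\begin{proof}
Let $(q_i)$ be dense in $I^-(\Sigma)$ and put $b_j:=\max_{i\le j}\ell(q_i,\cdot)|_\Sigma$. By continuity of $\ell$ we have $b_j\nearrow\tau$ pointwise. By compactness, $b_j>0$ on $U$ for large $j$.

Let $\psi:=\min\{1,d(\cdot,\Sigma\setminus U)/\sigma\}$ for $\sigma>0$, or $\psi:=1$ if $U=\Sigma$. Since $k(w,w)\le\lambda|w|^2$ and $|w|<1$, Prop.\ \ref{prop:weak} gives
\[
\int\psi\,\big(\theta-\Psi(\lambda,n/b_j)\big)\le\int|D\psi|.
\]
Now let $j\to\infty$, using dominated convergence, and then let $\sigma\to0$.
\end{proof}

\begin{cor}[Averaged singularity theorem]\label{cor:hawking}
In the setting of Thm.\ \ref{thm:age}, suppose that for some $U$
\[
\theta_0:=\av{\theta-\lambda_+}_U-\frac{|\partial U|}{|U|}>0 .
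\]
Then $U$ contains a set of positive measure from which every past directed timelike curve has length at most $n/\theta_0$. In particular, $(M,g)$ is past timelike geodesically incomplete if $\Sigma$ is compact and $\int(\theta-\lambda_+)>0$, or if $\limsup\av{\theta-\lambda_+}_{U_j}>0$ along a single F\o lner sequence.
\end{cor}

\begin{proof}
By \eqref{eq:age} we have $\av{n/\tau}_U\ge\theta_0$. So $\tau\le n/\theta_0$ on a subset of $U$ of positive measure.
\end{proof}

Nothing is assumed pointwise about $\Sigma$ here, so it may contain contracting regions.

\begin{rem}
Equality holds in \eqref{eq:age} for $U=\Sigma=\{t=\text{const}\}$ in $-dt^2+t^2h_0$, $t>0$, where $h_0$ is any metric on a closed manifold with Ricci curvature at least $-(n-1)$.

Also, $\lambda_+$ cannot be replaced by $c\lambda_+$ with $c<1$ in Cor.\ \ref{cor:hawking}. Indeed, the construction of section \ref{sub:example} with $F=\R^{n-1}$ and $\psi=0$ gives a flat Cauchy hypersurface of Minkowski space that contains arbitrarily large balls on which $\theta=\lambda=1$.
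\end{rem}

\subsection{Uniformly Euclidean hypersurfaces}

We call $\Sigma$ \emph{uniformly Euclidean} if it is diffeomorphic to $\R^n$ in such a way that $h$ lies between two positive constant multiples of the Euclidean metric. Such a hypersurface is complete and of class (a). The condition $\theta\ge\lambda$ in part (2) below says that no $(n-1)$-dimensional area element contracts. For $n=3$ it is the non-strict form of the $2$-convexity used in \cite{GL} for closed universes.

\begin{theorem}\label{thm:euclid}
Let $(M,g)$ be globally hyperbolic and obey the strong energy condition. Let $\Sigma$ be a uniformly Euclidean spacelike Cauchy hypersurface on which $k\le Ah$ and $\mu$ is bounded and non-negative.
\begin{enumerate}
\item If $\theta\ge0$ and some past directed timelike geodesic is complete, then $\av\mu_{U_j}\to0$ along some F\o lner sequence. So if $\mu$ has a spatial average, it is zero.
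\item If $\theta\ge\lambda$ and $(M,g)$ is past timelike geodesically complete, then $\av\mu_{U_j}\to0$ along every F\o lner sequence, and also along concentric balls.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By \eqref{eq:constraint} we have $R\ge2\mu-\theta^2$. By Thm.\ \ref{thm:main}(1) the means of the bounded function $\theta^2$ tend to zero along some F\o lner sequence. The claim follows from Prop.\ \ref{prop:scalar}.

(2) The sum $\theta-\lambda$ of the $n-1$ smallest eigenvalues of $k$ is non-negative, so $0\le\lambda\le\theta\le nA$. Since $|k|^2\ge\lambda^2$,
\[
2\theta(\theta-\lambda)-(\theta^2-|k|^2)\ge(\theta-\lambda)^2\ge0 .
\]
Thus \eqref{eq:constraint} gives $R\ge2\mu-2nA(\theta-\lambda)$. We have $\tau\equiv\infty$, so $\av{\theta-\lambda}_U\le|\partial U|/|U|$ by Thm.\ \ref{thm:age}. Hence Prop.\ \ref{prop:scalar} applies to every F\o lner sequence. Large Euclidean balls form such a sequence, and every metric ball lies in a Euclidean ball of comparable volume.
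\end{proof}

We do not know whether the conclusion of (2) holds if $\theta\ge\lambda$ is weakened to $\theta\ge0$.

\appendix

\section{Some results on scalar curvature}

Here $h$ is a smooth, uniformly Euclidean metric on $\R^n$, $n\ge2$, with scalar curvature $R$. The constants $C_i$ depend only on $n$ and the bounds for $h$. We use Gromov's band inequality (\cite{Gro} in low dimensions, \cite{Cec} in all dimensions).

\begin{theorem}[Band inequality]\label{thm:band}
If a Riemannian metric on $T^n\times[0,1]$ has scalar curvature at least $\sigma>0$, then the distance between the two boundary components is at most $2\pi/\sqrt\sigma$.
\end{theorem}

The next lemma follows by a well-known warping argument. Sharper spectral inequalities of this type are proved in \cite{HKKZ}.

\begin{lem}\label{lem:spectral}
The first Dirichlet eigenvalue $\sigma$ of $-2\Delta_h+R$ on a Euclidean cube $Q$ of side $S$ satisfies $\sigma\le C_1S^{-2}$.
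\end{lem}

\begin{proof}
We may assume that $\sigma>0$. Let $f>0$ be a first eigenfunction on the interior of $Q$. The metric $h+f^2dt^2$ on $\operatorname{int}Q\times S^1$ has scalar curvature $R-2\Delta_hf/f=\sigma$.

Fix an embedding of $T^{n-1}\times[0,1]$ in the open unit cube. After rescaling it gives a band in $\operatorname{int}Q$ whose $h$-width is at least a constant times $S$. Its product with $S^1$ is at least as wide, so Thm.\ \ref{thm:band} gives the claim.
\end{proof}

We combine this with a density increment argument of the kind familiar from additive combinatorics.

\begin{prop}\label{prop:scalar}
Let $\rho,e\ge0$ be bounded measurable functions with $R\ge\rho-e$, and let $(U_j)$ be a F\o lner sequence with $\av e_{U_j}\to0$. Then $\av\rho_{U_j}\to0$.
\end{prop}

\begin{proof}
Dividing $\rho$ by a constant, we may assume that $\rho\le1$. Neither hypotheses nor conclusion change if means, volumes and areas are taken to be Euclidean, and we do so. Suppose that $\av\rho_{U_j}\ge3c>0$ along a subsequence. Let $K\ge2$ be an integer, to be chosen depending only on $c$, $n$ and the bounds for $h$. Put $P:=\lceil2K^n/c\rceil$ and $L:=K^{P+1}$.

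\emph{Step 1: a cube on which $e$ is small.} Tile $\R^n$ by cubes of side $L$. Let $U_j'$ be the union of those that have more than half of their volume in $U_j$. By the relative isoperimetric inequality in each cube, the symmetric difference of $U_j$ and $U_j'$ has volume at most a constant times $L|\partial U_j|$, which is $o(|U_j|)$. So $\av e_{U_j'}\to0$, and $\av\rho_{U_j'}\ge2c$ for large $j$.

Hence $\rho$ has mean at least $c$ on at least a fraction $c$ of the cubes in $U_j'$. Among these we find cubes $Q_j$ with $\av e_{Q_j}\le\av e_{U_j'}/c\to0$. Since $e$ is bounded and $L$ is fixed, $\|e\|_{L^n(Q_j)}\to0$. By H\"older's inequality and the embedding $H^1_0(Q_j)\subset L^{2n/(n-1)}$, we can fix $j$ such that
\begin{equation}\label{eq:absorb}
\int ef^2\le\int|Df|^2\qquad\text{for all }f\in H_0^1(Q_j).
\end{equation}

\emph{Step 2: a subcube on which $\rho$ is spread out.} Divide $Q_j$ into $K^n$ equal cubes. If $\rho$ has mean less than $c/2$ on one of them, then on another one its mean exceeds $\av\rho_{Q_j}+c/(2K^n)$. In that case we pass to the latter cube and repeat. Since $\rho\le1$, this happens fewer than $P$ times. We arrive at a cube $Q\subset Q_j$ of side $Kl$, with $l\ge1$, such that $\av\rho_{Q'}\ge c/2$ on each of its $K^n$ subcubes $Q'$ of side $l$.

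\emph{Step 3: the eigenvalue.} Let $f\in H^1_0(Q)$, and let $\bar f$ be its mean on such a subcube $Q'$. With respect to Lebesgue measure,
\[
\frac c2\,|Q'|\,\bar f^2\le\int_{Q'}\rho\bar f^2\le2\int_{Q'}\rho f^2+2\int_{Q'}(f-\bar f)^2 .
\]
Applying the Poincar\'e inequality on each $Q'$, summing, and using $l\ge1$, we get
\[
\int f^2\le\frac{C_2l^2}{c}\int\big(|Df|^2+\rho f^2\big).
\]
By \eqref{eq:absorb} and $R\ge\rho-e$, the last integral is at most $\int(2|Df|^2+Rf^2)$. So the first Dirichlet eigenvalue of $-2\Delta_h+R$ on $Q$ is at least $c/(C_2l^2)$. If $K^2>C_1C_2/c$, this contradicts Lem.\ \ref{lem:spectral}.
\end{proof}

\end{document}
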